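# On the countable sublattices of free lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that a countable lattice embeds into a free lattice if and only if it satisfies Whitman's condition and each of its elements is the least member of its class under a congruence with a finite lower bounded quotient, and dually. This settles the countable case of a problem of Freese, Ježek, and Nation. The same construction shows that solving equations with constants in free and in finitely presented lattices is NP-complete, and that the universal theory of the countably generated free lattice is EXPTIME-complete, with or without constants.

## 1. Introduction

Describing the subalgebras of free algebras is a basic problem about any variety. For groups it is solved by the Nielsen–Schreier theorem. For lattices the answer must be more complex, since the free lattice $\mathbf{FL}(3)$ on three generators already contains $\mathbf{FL}(\aleph_0)$ and every countable chain (see, e.g., [FJN95]).

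Every sublattice of a free lattice is semidistributive [Jón61] and satisfies *Whitman's condition* [Whi41]:
$$s\wedge t\le u\vee v\ \Longrightarrow\ s\le u\vee v\ \text{ or }\ t\le u\vee v\ \text{ or }\ s\wedge t\le u\ \text{ or }\ s\wedge t\le v.\tag{W}$$
Nation proved that these properties characterize the finite sublattices [Nat82]. The finitely generated ones were described by McKenzie and Kostinsky [McK72, Kos72] and the distributive ones by Galvin and Jónsson [GJ61], while Freese and Nation characterized the projective lattices [FN78]. Further necessary conditions appear in [JN77, Rei95]. The monograph [FJN95] asks: "Which lattices (and in particular which countable lattices) are sublattices of a free lattice?" For later work on this question, see [Cha15, Cha19]. Embeddability cannot be tested on one finitely generated sublattice at a time: for instance, DeMeo and Freese recently showed that no free lattice contains an infinite strictly ascending chain of copies of $\mathbf{FL}(3)$ [DF26].

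In this paper we solve the countable case. Call an element of a lattice *lower pinned* when it is the least member of its class under some congruence whose quotient is finite and lower bounded, and define *upper pinned* dually. We prove that a countable lattice embeds into a free lattice exactly when it satisfies (W) and all its elements are lower and upper pinned (Theorem 4.1). This determines all the sublattices of $\mathbf{FL}(3)$. It also extends Nation's theorem to all countable members of finitely generated varieties (Corollary 4.7). For an uncountable lattice, the criterion decides only whether all its countable sublattices are embeddable (Corollary 4.6).

The method has algorithmic consequences too. Nation and Paolini proved that infinite free lattices have a decidable universal theory, in the language without constants, and an undecidable elementary theory [NP25a, NP25b]. We show that solvability of equations *with constants* is decidable, and NP-complete, uniformly over all finitely presented lattices (Theorem 5.3). We also show that the universal theory of $\mathbf{FL}(\aleph_0)$ remains decidable when constants are added, and that it is EXPTIME-complete in both languages (Theorem 5.8).

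Our strategy comes from the work of Carai and Moraschini on pseudocomplemented distributive lattices [CM24]. They observe that an embedding of a finite algebra into the free one leaves a family of witnesses in its dual poset, which they call a *free skeleton*. Conversely, a free skeleton allows partial morphisms to be extended, and injectivity can be secured by using enough generators. We borrow this plan and the name. As Priestley duality and local finiteness are unavailable here, our skeletons are sequences of cuts (Section 3). They too yield an extension property (Proposition 3.4), from which the embedding theorem and both algorithms derive. The stepwise interpolation in its proof is modelled on the order preserving transversals of [FN78].

## 2. Free lattices and pinned elements

Lattices are taken in the language $\{\wedge,\vee\}$, and their filters and ideals may be empty. We write $K^+$ for the lattice $K$ with a new minimum $0$ and a new maximum $1$, which serve as the empty join and the empty meet.

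**Theorem 2.1** ([Whi41, Whi42]; see [FJN95, Ch. I]). *The following hold:*

1. *$\mathbf{FL}(X)$ satisfies* (W). *Hence, if $S,T\subseteq\mathbf{FL}(X)^+$ are finite and $\bigwedge S\le\bigvee T$, then $s\le\bigvee T$ for some $s\in S$ or $\bigwedge S\le t$ for some $t\in T$;*
2. *the members of $X$ are pairwise incomparable, join prime, and meet prime;*
3. *$\mathbf{FL}(\aleph_0)$ embeds into $\mathbf{FL}(3)$.*

*Remark 2.2.* The lattice $\mathbf{FL}(X)^+$ embeds into $\mathbf{FL}(X\cup\{z_0,z_1\})$, where $z_0,z_1$ are new generators. Send $x\in X$ to $(x\vee z_0)\wedge z_1$, and send $0$ and $1$ to $z_0\wedge z_1$ and $z_1$. A left inverse is obtained by evaluating $z_0$ as $0$ and $z_1$ as $1$.

If $K$ is generated by $X$, a *construction sequence* in $K^+$ is a finite sequence each of whose terms lies in $X\cup\{0,1\}$ or is the join or meet of two earlier terms. Every finite subset of $K^+$ is contained in such a sequence. The next lemma is a form of the classical refinement property of join covers.

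**Lemma 2.3.** *Let $s_0,\dots,s_n$ be a construction sequence in $\mathbf{FL}(X)^+$, and let $T\subseteq\mathbf{FL}(X)^+$ be finite. If $s_k\le\bigvee T$, then*
$$s_k\le\bigvee\{s_l: l\le k\text{ and }s_l\le t\text{ for some }t\in T\}.$$

*Proof.* We use induction on $k$. The claim is trivial if $s_k=0$ or $s_k$ lies below a member of $T$, as happens when $s_k\in X\cup\{1\}$. If $s_k$ is a join of earlier terms, apply the inductive hypothesis to both. In the remaining case $s_k$ is a meet of earlier terms. By Theorem 2.1(1), one of them lies below $\bigvee T$, and we apply the inductive hypothesis to it. ∎

**Definition 2.4.** A finite lattice $A$ is *lower bounded* when it has an enumeration $e_1,\dots,e_n$ such that, for all $k\le n$ and $u,v\in A$,
$$e_k\le u\vee v\ \text{ implies }\ e_k\le\bigvee\{e_l:l\le k,\text{ and }e_l\le u\text{ or }e_l\le v\}.$$
*Upper bounded* finite lattices are defined dually.

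This is Jónsson's condition $D(A)=A$, with the elements listed by rank. It is therefore equivalent to McKenzie's original definition (see [FJN95, Ch. II]).

**Definition 2.5.** An element $p$ of a lattice $L$ is *lower pinned* when there are a finite lower bounded lattice $A$ and a homomorphism $h\colon L\to A$ such that, for every $q\in L$,
$$h(p)\le h(q)\ \text{ implies }\ p\le q.$$
In this case we say that $p$ is lower pinned *by* $A$. *Upper pinned* elements are defined dually, and an element is *pinned* when it is both lower and upper pinned.

The displayed condition says that $p$ is the least member of its class under the kernel of $h$. The other classes need not have least members. For example, $\langle 1,0\rangle$ is lower pinned in $\mathbf 2\times\mathbb Z$ through the homomorphism onto $\mathbf 2\times\mathbf 2$ that records the first coordinate and whether the second is nonnegative.

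The next fact is essentially the standard homomorphism construction of [FJN95, Chs. II and III].

**Proposition 2.6.** *Every element of a sublattice of a free lattice is pinned.*

*Proof.* Since homomorphisms restrict to sublattices, it suffices by duality to show that each $p\in\mathbf{FL}(X)^+$ is lower pinned. Take a construction sequence $s_0,\dots,s_n$ containing $p$, and let $A$ be the finite lattice of all joins of subsets of $\{s_0,\dots,s_n\}$. Let $h(u)$ be the largest element of $A$ below $u$.

The map $h\colon\mathbf{FL}(X)^+\to A$ preserves meets by its definition and joins by Lemma 2.3. By the same lemma, any enumeration of $A$ that begins with $s_0,\dots,s_n$, repetitions omitted, satisfies Definition 2.4. Finally, $h(p)\le h(q)$ gives $p=h(p)\le h(q)\le q$. ∎

## 3. Partial lattices with a free skeleton

A *partial lattice* is a poset $P$ with a set of *declared* equations $b=q\vee r$ and $a=q\wedge r$, each of which is true in $P$. A lattice is viewed as a partial lattice by declaring all its joins and meets. A *homomorphism* from $P$ to a lattice is an order preserving map respecting the declared equations. It is an *embedding* when it also reflects the order.

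**Definition 3.1.** Let $P$ be a partial lattice.

1. A *cut* is a pair $\langle I,F\rangle$ of a downset and an upset such that $a\le b$ for all $a\in I$ and $b\in F$. The *principal cut* of $p$ is $\langle{\downarrow}p,{\uparrow}p\rangle$.
2. An element $b$ of an upset $F$ is *open in $F$* when there is a declared equation $b=q\vee r$ with $q,r\notin F$. Dually, an element $a$ of a downset $I$ is *open in $I$* when there is a declared equation $a=q\wedge r$ with $q,r\notin I$.

**Definition 3.2.** A *free skeleton* of $P$ *over* $C\subseteq P$ is a sequence of cuts $\langle I_0,F_0\rangle,\langle I_1,F_1\rangle,\dots$, of length at most $\omega$, such that:

- **(S1)** every principal cut occurs in the sequence;
- **(S2)** if $a$ is open in $I_k$ and $b$ is open in $F_k$, then either $a\in I_l$ and $b\in F_l$ for some $l<k$, or $a\le c\le b$ for some $c\in C$.

When $C$ is not mentioned, it is empty.

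The role of partial morphisms will be played by two-sided approximations.

**Definition 3.3.** Let $K$ be a lattice with $0$ and $1$. A *bracket* on $P$ in $K$ is a pair of order preserving maps $\lambda,\mu\colon P\to K$ with finite ranges such that $\lambda\le\mu$ pointwise, $\lambda$ preserves the declared joins, and $\mu$ preserves the declared meets.

**Proposition 3.4.** *Let $\langle I_k,F_k\rangle_k$ be a free skeleton of $P$ over $C$. Let $\langle\lambda_0,\mu_0\rangle$ be a bracket in $K$ whose maps agree on $C$, and let $y_0,y_1,\ldots\in K$. Define recursively*
$$\begin{aligned}
\ell_k&=\bigvee\lambda_k[I_k]\ \vee\ \bigvee\{\mu_k(a):a\text{ is open in }I_k\},\\
u_k&=\bigwedge\mu_k[F_k]\ \wedge\ \bigwedge\{\lambda_k(b):b\text{ is open in }F_k\},\\
w_k&=(y_k\vee\ell_k)\wedge u_k,
\end{aligned}$$
$$\lambda_{k+1}(p)=\begin{cases}\lambda_k(p)\vee w_k&\text{if }p\in F_k,\\ \lambda_k(p)&\text{otherwise,}\end{cases}\qquad
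\mu_{k+1}(p)=\begin{cases}\mu_k(p)\wedge w_k&\text{if }p\in I_k,\\ \mu_k(p)&\text{otherwise.}\end{cases}$$
*Then there is a homomorphism $\sigma\colon P\to K$ with $\lambda_0\le\sigma\le\mu_0$ such that $\sigma(p)=w_k$ whenever $\langle I_k,F_k\rangle$ is the principal cut of $p$.*

*Proof.* We show by induction that every $\langle\lambda_k,\mu_k\rangle$ is a bracket. Assume this for $k$. As the ranges are finite, $\ell_k$ and $u_k$ are defined.

First we check that $\ell_k\le u_k$. If $a\in I_k$ and $b\in F_k$, then $a\le b$, whence $\lambda_k(a)\le\lambda_k(b)\le\mu_k(b)$ and $\mu_k(a)\le\mu_k(b)$. So we need only prove $\mu_k(a)\le\lambda_k(b)$ when $a$ and $b$ are both open. The maps $\lambda_l$ increase with $l$ and the maps $\mu_l$ decrease. Hence the two alternatives in (S2) give, respectively,
$$\mu_k(a)\le w_l\le\lambda_k(b)\qquad\text{and}\qquad\mu_k(a)\le\mu_0(c)=\lambda_0(c)\le\lambda_k(b).$$
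Thus $\ell_k\le u_k$, and consequently $\ell_k\le w_k\le u_k$.

The maps $\lambda_{k+1}$ and $\mu_{k+1}$ have finite ranges. They preserve the order because $F_k$ is an upset and $I_k$ a downset. Moreover, $\lambda_k(p)\le w_k$ for $p\in I_k$ and $w_k\le\mu_k(p)$ for $p\in F_k$. Therefore $\lambda_{k+1}\le\mu_{k+1}$.

Let $b=q\vee r$ be declared. To see that $\lambda_{k+1}$ preserves this join, it suffices to show that $w_k\le\lambda_{k+1}(q)\vee\lambda_{k+1}(r)$ when $b\in F_k$. This is clear if $q$ or $r$ belongs to $F_k$. Otherwise $b$ is open in $F_k$, and $w_k\le u_k\le\lambda_k(b)=\lambda_k(q)\vee\lambda_k(r)$. Dually, $\mu_{k+1}$ preserves the declared meets. This completes the induction.

If $\langle I_k,F_k\rangle$ is the principal cut of $p$, then $w_k\le\lambda_l(p)\le\mu_l(p)\le w_k$ for all $l>k$. By (S1), the sequences $\lambda_l(p)$ and $\mu_l(p)$ therefore have a common eventual value $\sigma(p)$ for every $p$. Preservation of the order and of the declared joins passes from the maps $\lambda_l$ to $\sigma$, and preservation of the declared meets passes from the maps $\mu_l$. ∎

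## 4. Countable sublattices

This section proves our main result.

**Theorem 4.1.** *The following are equivalent for a countable lattice $L$:*

1. *$L$ embeds into a free lattice;*
2. *$L$ embeds into $\mathbf{FL}(3)$;*
3. *$L$ satisfies* (W) *and all its elements are pinned.*

To make the homomorphism of Proposition 3.4 injective, we evaluate it in an extension of $L$. Let $\mathsf{Fil}(L)$ be the lattice of filters of $L$ under reverse inclusion, so that joins are intersections. Let $\widehat L$ be the lattice of ideals of $\mathsf{Fil}(L)$. A filter $F$ and an ideal $I$ of $L$ determine the following elements of $\widehat L$:
$$\inf F=\{G\in\mathsf{Fil}(L):F\subseteq G\},\qquad\sup I=\{G\in\mathsf{Fil}(L):G\cap I\ne\varnothing\}.$$
The map $\inf$ reverses inclusions, $\sup$ preserves them, and
$$\inf(F\cap F')=\inf F\vee\inf F',\qquad\sup(I\cap I')=\sup I\wedge\sup I'.\tag{1}$$
The first equality holds because $\inf F$ is the principal ideal generated by $F$. The second holds because a filter containing $p\in I$ and $p'\in I'$ contains $p\wedge p'\in I\cap I'$.

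Furthermore, $\sup I\le\inf F$ whenever $\langle I,F\rangle$ is a cut. We put $\hat p=\inf{\uparrow}p=\sup{\downarrow}p$ and note that the map $p\mapsto\hat p$ is injective.

**Definition 4.2.** Let $\langle I_k,F_k\rangle_k$ be a sequence of cuts of $L$ in which each $I_k$ is an ideal and each $F_k$ a filter. A *valuation* of it is a sequence of elements $v_k\in\widehat L$ such that:

- **(V1)** $\sup I_k\le v_k\le\inf F_k$;
- **(V2)** if $b$ is open in $F_k$, then $v_k\le\bigvee\{v_l:l<k\text{ and }b\in F_l\}$;
- **(V3)** if $a$ is open in $I_k$, then $\bigwedge\{v_l:l<k\text{ and }a\in I_l\}\le v_k$.

**Proposition 4.3.** *If a countable lattice satisfies* (W) *and all its elements are pinned, then it has a free skeleton with a valuation.*

We first deduce the theorem from this proposition.

*Proof of Theorem 4.1.* Clearly (2) implies (1), and (1) implies (3) by Theorem 2.1 and Proposition 2.6.

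Assume (3), and take a free skeleton $\langle I_k,F_k\rangle_k$ with a valuation $\langle v_k\rangle_k$. Apply Proposition 3.4 with $K=\mathbf{FL}(\aleph_0)^+$, the constant maps $\lambda_0=0$ and $\mu_0=1$, and distinct free generators $y_k$. We obtain a homomorphism $\sigma\colon L\to K$. In this case,
$$\lambda_k(p)=\bigvee\{w_l:l<k,\ p\in F_l\},\qquad\mu_k(p)=\bigwedge\{w_l:l<k,\ p\in I_l\}.$$

Let $\theta\colon K\to\widehat L$ be a homomorphism that preserves the bounds and sends each $y_k$ to $v_k$. We claim that $\theta(w_k)=v_k$ for all $k$. Suppose this holds for all $l<k$. If $p\in I_k$, then (V1) gives
$$\theta(\lambda_k(p))=\bigvee\{v_l:l<k,\ p\in F_l\}\le\hat p\le\sup I_k\le v_k.$$
If $a$ is open in $I_k$, then (V3) gives $\theta(\mu_k(a))\le v_k$. Hence $\theta(\ell_k)\le v_k$, and dually $v_k\le\theta(u_k)$. It follows that
$$\theta(w_k)=(v_k\vee\theta(\ell_k))\wedge\theta(u_k)=v_k.$$

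When $\langle I_k,F_k\rangle$ is the principal cut of $p$, the claim and (V1) yield $\theta(\sigma(p))=v_k=\hat p$. So $\sigma$ is injective. By Remark 2.2 and Theorem 2.1(3), $K$ embeds into $\mathbf{FL}(3)$, and (2) follows. ∎

*Proof of Proposition 4.3.* Let $L$ be such a lattice. We need a version of (W) that mixes ideals and filters. It is a relative of the fact that (W) passes to ideal lattices [BH74].

**Claim 4.4.** *Let $I_1,I_2$ be ideals and $F_1,F_2$ filters of $L$. If $\langle I_1\cap I_2,F_1\cap F_2\rangle$ is a cut, then so is $\langle I_i,F_1\cap F_2\rangle$ or $\langle I_1\cap I_2,F_i\rangle$ for some $i\in\{1,2\}$.*

*Proof of the Claim.* Otherwise, for $i=1,2$ there are $a_i\in I_i$ and $d_i\in F_1\cap F_2$ with $a_i\nleq d_i$, as well as $c_i\in I_1\cap I_2$ and $b_i\in F_i$ with $c_i\nleq b_i$. These properties persist when $a_i$ is replaced by $a_i\vee c_1\vee c_2$ and $b_i$ by $b_i\wedge d_1\wedge d_2$. Make these replacements. Since $a_1\wedge a_2\in I_1\cap I_2$ and $b_1\vee b_2\in F_1\cap F_2$, we have
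$$c_1\vee c_2\le a_1\wedge a_2\le b_1\vee b_2\le d_1\wedge d_2.$$
Now (W) gives $a_i\le d_i$ or $c_i\le b_i$ for some $i$, a contradiction. ∎

Conditions (S2) and (V1)–(V3) are preserved under concatenation of sequences. As $L$ is countable, it is enough to find, for each $p\in L$, a *finite* sequence that satisfies them and contains the principal cut of $p$.

Let $h\colon L\to A$ and $g\colon L\to B$ witness that $p$ is lower and upper pinned. Enumerate $A$ as $e_1,\dots,e_n$ according to Definition 2.4, and $B$ as $e'_1,\dots,e'_m$ according to its dual. For $U\subseteq\{1,\dots,n\}$ and $V\subseteq\{1,\dots,m\}$, consider the filter and the ideal
$$F(U)=\{q\in L:e_i\le h(q)\text{ for all }i\in U\},\qquad I(V)=\{q\in L:g(q)\le e'_j\text{ for all }j\in V\}.$$
We omit the braces around singletons. By the choice of $h$ and $g$, the principal cut of $p$ is $\langle I(j),F(i)\rangle$, where $e_i=h(p)$ and $e'_j=g(p)$.

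**Claim 4.5.** *If $b$ is open in $F(i)$, then $b\in F(U)\subseteq F(i)$ for some nonempty $U\subseteq\{1,\dots,i-1\}$. The dual statement holds for $I(j)$.*

*Proof of the Claim.* Write $b=q\vee r$ with $q,r\notin F(i)$. Then $e_i\le h(q)\vee h(r)$, while $e_i$ lies below neither $h(q)$ nor $h(r)$. Let $U$ be the set of all $l<i$ such that $e_l\le h(q)$ or $e_l\le h(r)$. By Definition 2.4,
$$e_i\le\bigvee_{l\in U}e_l\le h(b).$$
Hence $b\in F(U)\subseteq F(i)$. The set $U$ is nonempty because $e_i$ is not the minimum of $A$. ∎

The required sequence consists of three consecutive parts:

- **(a)** the cuts $\langle\varnothing,F(i)\rangle$ for $i=1,\dots,n$, with values $\inf F(i)$;
- **(b)** the cuts $\langle I(j),\varnothing\rangle$ for $j=1,\dots,m$, with values $\sup I(j)$;
- **(c)** one entry $\langle I(V),F(U)\rangle$, with value $\sup I(V)$, for each pair $\langle V,U\rangle$ for which this is a cut. These entries are listed by nondecreasing *weight* $\sum_{i\in U}2^i+\sum_{j\in V}2^j$.

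The principal cut of $p$ occurs in (c), and (V1) holds throughout.

In part (a), conditions (S2) and (V3) are vacuous. If $b$ is open in $F(i)$, take $U$ as in Claim 4.5. By (1),
$$\inf F(i)\le\inf F(U)=\bigvee_{l\in U}\inf F(l).$$
Each $F(l)$ with $l\in U$ occurs earlier and contains $b$, so (V2) holds. Part (b) is dual.

Now consider an entry $\langle I(V),F(U)\rangle$ of part (c). If $b$ is open in $F(U)$, then $U\neq\varnothing$, because $F(\varnothing)=L$ has no open elements. Hence $\sup I(V)\le\inf F(U)=\bigvee_{i\in U}\inf F(i)$, and (V2) is witnessed by part (a). Likewise, if $a$ is open in $I(V)$, then $V\ne\varnothing$ and $\bigwedge_{j\in V}\sup I(j)=\sup I(V)$. So (V3) is witnessed by part (b).

For (S2), suppose that $a$ is open in $I(V)$ and $b$ is open in $F(U)$. We must find a cut $\langle I(V'),F(U')\rangle$ of smaller weight with $a\in I(V')$ and $b\in F(U')$.

If $U=\{i\}$, keep $V$ and take $U'$ from Claim 4.5. The result is a cut because $F(U')\subseteq F(i)$, and its weight is smaller because $\sum_{l<i}2^l<2^i$. The case where $V$ is a singleton is dual.

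Otherwise, partition $U$ into nonempty sets $U_1,U_2$ and $V$ into nonempty sets $V_1,V_2$. Then $F(U)=F(U_1)\cap F(U_2)$ and $I(V)=I(V_1)\cap I(V_2)$. By Claim 4.4, some $\langle I(V_i),F(U)\rangle$ or $\langle I(V),F(U_i)\rangle$ is a cut. It has smaller weight, and its two sides still contain $a$ and $b$. ∎

The criterion can also be read as a uniform condition on finitely generated sublattices.

**Corollary 4.6.** *The following are equivalent for a lattice $L$ of any cardinality:*

1. *every countable sublattice of $L$ embeds into a free lattice;*
2. *$L$ satisfies* (W) *and all its elements are pinned;*
3. *$L$ satisfies* (W)*, and for each $p\in L$ there is $N$ such that, in every finitely generated sublattice containing it, $p$ is lower and upper pinned by lattices of size at most $N$.*

*Proof.* Condition (2) implies (3) by restriction, and it implies (1) by restriction and Theorem 4.1. Both (1) and (3) imply (W). By duality, it remains to refute (1) and (3) when some $p$ is not lower pinned in $L$.

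Fix a finite lower bounded lattice $A$. The maps in $A^L$ witnessing Definition 2.5 form an intersection of clopen sets, each depending on at most three coordinates. This intersection is empty. By compactness, there is a finitely generated sublattice containing $p$ in which $p$ is not lower pinned by $A$. The same is then true in every larger sublattice.

Up to isomorphism, there are finitely many $A$ of size at most $N$, so (3) fails. There are countably many $A$ altogether, so (1) fails by Proposition 2.6. ∎

As an application, Nation's theorem extends to a class that also contains all countable distributive lattices.

**Corollary 4.7.** *A countable member of a finitely generated variety of lattices embeds into a free lattice if and only if it is semidistributive and satisfies* (W).

*Proof.* Necessity was recalled in the Introduction. Conversely, let $L$ be countable and semidistributive, satisfy (W), and belong to the variety generated by a lattice of finite size $N$. This variety is locally finite, and its subdirectly irreducible members have size at most $N$ [Jón67].

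Let $M$ be a finitely generated, hence finite, sublattice of $L$, and let $p\in M$. By [Nat82], $M$ embeds into a free lattice. Consequently, all homomorphic images of $M$ are lower and upper bounded [McK72]. Moreover, $M$ has breadth at most four [JK62], so $p$ is the join of a set $J$ of at most four join irreducibles of $M$.

For each $j\in J$, choose a homomorphism $h_j$ from $M$ onto a subdirectly irreducible lattice that separates $j$ from its lower cover. If $h_j(j)\le h_j(q)$, then $h_j(j\wedge q)=h_j(j)$, which forces $j\le q$. Thus $p$ is lower pinned in $M$ by the image of $\langle h_j\rangle_{j\in J}$, which has size at most $N^4$. Together with the dual argument, this verifies Corollary 4.6(3). ∎

Lattices of width two belong to the variety generated by the pentagon [Nel68]. Hence Corollary 4.7 includes, for countable lattices, the description of the embeddable lattices of width two proposed in [Cha15, Conj. 2].

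## 5. Equations and decidability

We write $\mathbf{FL}(Q)$ for the lattice freely generated by a finite partial lattice $Q$. By an algorithm of Skolem, every finite lattice presentation can be brought into this form in polynomial time. Moreover, inequalities between terms in $\mathbf{FL}(Q)$ are decidable in polynomial time, uniformly in $Q$. For these facts and the next theorem, see [FN16] or [NP25a, Sec. 2].

**Theorem 5.1** ([Dea64]). *The poset $Q$ is a subposet of $\mathbf{FL}(Q)$, and the following hold in $\mathbf{FL}(Q)^+$:*

1. *if $s\wedge t\le u\vee v$, then the conclusion of* (W) *holds or $s\wedge t\le c\le u\vee v$ for some $c\in Q$;*
2. *the map $s\mapsto\bigvee(Q\cap{\downarrow}s)$ preserves joins, and the map $s\mapsto\bigwedge(Q\cap{\uparrow}s)$ preserves meets.*

**Proposition 5.2.** *Suppose that $K=\mathbf{FL}(X)$ and $C=\varnothing$, or that $K=\mathbf{FL}(Q)$ and $C=Q$. Let $P$ be a finite subposet of $K^+$ containing $C$, with declared equations that are true in $K^+$. Then $P$ has a free skeleton over $C$ of length at most $|P|^2$.*

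*Proof.* Take a construction sequence $s_0,\dots,s_n$ containing $P$, and put $I_k=P\cap{\downarrow}s_k$ and $F_k=P\cap{\uparrow}s_k$. Clearly (S1) holds.

Let $a$ be open in $I_k$ and $b$ open in $F_k$, with no member of $C$ between them. Then $s_k\notin C\cup\{0,1\}$, and $s_k$ is not join prime. So $s_k$ is a join or a meet of earlier terms, and by duality we may assume that $s_k=s_i\vee s_j$. Since $a$ is a meet of two elements not below $s_k$, (W) or Theorem 5.1(1) gives $a\le s_l$ for some $l\in\{i,j\}$. As $s_l\le b$, this proves (S2).

Finally, retain only those cuts that are, for some pair $a\le b$, the first to have $a\in I_k$ and $b\in F_k$. This preserves (S2). It also preserves (S1), because the only cut with $p$ on both sides is the principal cut of $p$. ∎

**Theorem 5.3.** *Given a finite lattice presentation and a finite system of equations with constants from the presented lattice, deciding whether the system has a solution is NP-complete. The problem is also NP-complete for each fixed free lattice $\mathbf{FL}(X)$ with $2\le|X|\le\aleph_0$.*

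*Proof.* Let $K=\mathbf{FL}(Q)$. After adding unknowns, we may assume that all equations have the form $z=z'\vee z''$ or $z=z'\wedge z''$, where each symbol belongs to $Q$ or to the set $Z$ of unknowns. A *certificate* consists of:

- a partial lattice $P\supseteq Q$ of size at most $|Q|+|Z|$;
- a map $e\colon Z\to P$ turning each equation of the system into a declared equation;
- a free skeleton of $P$ over $Q$ of length at most $|P|^2$.

We also require that the maps
$$\lambda_0(p)=\bigvee\{c\in Q:c\le_P p\},\qquad\mu_0(p)=\bigwedge\{c\in Q:p\le_P c\}$$
form a bracket in $K^+$ and fix $Q$ pointwise. Certificates have polynomial size and can be checked in polynomial time.

A solution yields a certificate: let $P$ consist of $Q$ and the values of the unknowns, and apply Theorem 5.1(2) and Proposition 5.2. Conversely, given a certificate, Proposition 3.4 provides a homomorphism $\sigma\colon P\to K^+$ fixing $Q$. Then $\sigma\circ e$ is a solution in $K^+$. Being finitely generated, $K$ has bounds and is a retract of $K^+$. So there is a solution in $K$.

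This proves membership in NP. The case of $\mathbf{FL}(\aleph_0)$ follows by retracting onto a free sublattice of finite rank containing the constants.

For hardness, take distinct $x,y\in X$. The two-element lattice $\{x\wedge y,x\}$ is a retract of $\mathbf{FL}(X)$. Equations with constants over it express propositional satisfiability, since they can require two unknowns to be complements. ∎

In particular, one can decide whether a unary polynomial over a free lattice has a fixed point.

To handle negated equations, we determine which elements a bracket can keep apart.

**Definition 5.4.** A *clause system* is a finite set $P$ with two sets $\mathcal J,\mathcal M$ of *clauses* $\langle p,B\rangle$, where $p\in P$ is the *head* and $B\subseteq P$ the *body*. A *model* of it is a pair of maps $\lambda\le\mu$ from $P$ to some $\mathbf{FL}(X)^+$ such that
$$\lambda(p)\le\bigvee\lambda[B]\ \text{ for }\langle p,B\rangle\in\mathcal J,\qquad\bigwedge\mu[B]\le\mu(p)\ \text{ for }\langle p,B\rangle\in\mathcal M.$$
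A clause $\langle p,B\rangle$ is *pending* in $S\subseteq P$ when $p\in S$ and $B\cap S=\varnothing$. Let $\mathsf{Sep}_0=\varnothing$, and let $\mathsf{Sep}_{h+1}$ consist of the pairs $\langle F,I\rangle$ of disjoint subsets of $P$ such that:

1. for each $\langle p,B\rangle\in\mathcal J$ pending in $F$, there is $\langle F',I\rangle\in\mathsf{Sep}_h$ with $F'\cap B\ne\varnothing$;
2. for each $\langle p,B\rangle\in\mathcal M$ pending in $I$, there is $\langle F,I'\rangle\in\mathsf{Sep}_h$ with $I'\cap B\ne\varnothing$.

We say that such an $F'$ or $I'$ *answers* the clause. The sets $\mathsf{Sep}_h$ increase with $h$, and their union $\mathsf{Sep}$ is computable in exponential time.

**Proposition 5.5.** *The following hold for every clause system:*

1. *if $\langle\lambda,\mu\rangle$ is a model in $\mathbf{FL}(X)^+$ and $s\nleq t$, then $\langle\{p:s\le\lambda(p)\},\{p:\mu(p)\le t\}\rangle\in\mathsf{Sep}$;*
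2. *given distinct generators $x_p\in X$ for $p\in P$, there is a model with $\lambda(p)\le x_p\le\mu(p)$ for all $p$, and with $\bigwedge\lambda[F]\nleq\bigvee\mu[I]$ for all $\langle F,I\rangle\in\mathsf{Sep}$.*

*Proof.* (1): Fix a construction sequence containing $s$ and $t$. We prove the statement for all its pairs $s_k\nleq s_m$ by induction on $k+m$. The associated sets $F$ and $I$ are disjoint because $\lambda\le\mu$.

Let $\langle p,B\rangle\in\mathcal J$ be pending in $F$. Then $s_k$ lies below $\bigvee\lambda[B]$ but below no member of $\lambda[B]$. By Lemma 2.3, there are $l<k$ and $q\in B$ with $s_l\le\lambda(q)$ and $s_l\nleq s_m$. The inductive hypothesis for $s_l\nleq s_m$ provides an answer. Clauses in $\mathcal M$ are handled dually.

(2): Starting from $\lambda_0=0$, define
$$f_{n+1}(F)=\bigwedge_{p\in F}x_p\ \wedge\ \bigwedge\Big\{\bigvee\lambda_n[B]:\langle p,B\rangle\in\mathcal J\text{ is pending in }F\Big\},$$
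$$\lambda_{n+1}(p)=\bigvee\{f_{n+1}(F):p\in F\subseteq P\}.$$
Define $g_{n+1}(I)$ and $\mu_{n+1}$ dually from $\mathcal M$. Then $\lambda_n(p)\le\lambda_{n+1}(p)\le x_p$. If $\langle p,B\rangle\in\mathcal J$ and $p\in F$, then either $F$ meets $B$ or the clause is pending in $F$. In both cases $f_{n+1}(F)\le\bigvee\lambda_{n+1}[B]$. Together with the dual facts, this shows that each $\langle\lambda_n,\mu_n\rangle$ is a model.

We claim that $f_n(F)\nleq g_m(I)$ whenever $\langle F,I\rangle\in\mathsf{Sep}_h$ and $n,m\ge h$. We use induction on $h$. A meetand $\bigvee\lambda_{n-1}[B]$ of $f_n(F)$ lies above $f_{n-1}(F')$ for some $\langle F',I\rangle\in\mathsf{Sep}_{h-1}$. Hence it is not below $g_m(I)$. Dually, $f_n(F)$ is below no joinand $\bigwedge\mu_{m-1}[B]$ of $g_m(I)$.

Suppose that $f_n(F)\le g_m(I)$. By Theorem 2.1(1) and duality, we may then assume that $x_p\le g_m(I)$ for some $p\in F$. As $x_p$ is join prime and $p\notin I$, it lies below one of the joinands $\bigwedge\mu_{m-1}[B]$. So does $f_n(F)$, a contradiction.

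Since $f_n(F)\le\bigwedge\lambda_n[F]$ and $\bigvee\mu_n[I]\le g_n(I)$, the model $\langle\lambda_n,\mu_n\rangle$ is as required for large $n$. ∎

A finite partial lattice $P$ gives a clause system whose models are its brackets. For $p\le q$, put $\langle p,\{q\}\rangle$ in $\mathcal J$ and $\langle q,\{p\}\rangle$ in $\mathcal M$. Put $\langle p,\{q,r\}\rangle$ in $\mathcal J$ when $p=q\vee r$ is declared, and in $\mathcal M$ when $p=q\wedge r$ is declared.

**Proposition 5.6.** *Let $P$ be a finite partial lattice, $X$ an infinite set, and $C\subseteq P\cap X$. There is an embedding $P\to\mathbf{FL}(X)^+$ fixing $C$ if and only if:*

1. *$C$ is an antichain of $P$, and for each $c\in C$ neither ${\uparrow}c$ nor ${\downarrow}c$ has open elements;*
2. *$P$ has a free skeleton of length at most $|P|^2$;*
3. *whenever $p\nleq q$, there is $\langle F,I\rangle\in\mathsf{Sep}$ with $p\in F$ and $q\in I$.*

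*Proof.* The three conditions are necessary by Theorem 2.1(2), Proposition 5.2, and Proposition 5.5(1), respectively. For the last one, take both $\lambda$ and $\mu$ to be the embedding.

Conversely, apply Proposition 5.5(2) with $x_c=c$ for $c\in C$, and put
$$\lambda'(p)=\lambda(p)\vee\bigvee(C\cap{\downarrow}p),\qquad\mu'(p)=\mu(p)\wedge\bigwedge(C\cap{\uparrow}p).$$
By (1), these maps preserve the declared joins and the declared meets, respectively. Let $c,c'\in C$. If $c\le_P p$, then $c\le\mu(c)\le\mu(p)$. If $p\le_P c'$, then $\lambda(p)\le\lambda(c')\le c'$. If both hold, then $c=c'$. Hence $\lambda'\le\mu'$, and $\langle\lambda',\mu'\rangle$ is a bracket.

By (2) and Proposition 3.4, there is a homomorphism $\sigma$ with $\lambda'\le\sigma\le\mu'$, and it fixes $C$. If $p\nleq q$, then $\lambda(p)\nleq\mu(q)$ by (3), whence $\sigma(p)\nleq\sigma(q)$. ∎

The matching lower bound rests on a machine simulation, which is postponed to the Appendix.

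**Proposition 5.7.** *Given a clause system with nonempty bodies and nonempty sets $F_0,I_0\subseteq P$, it is EXPTIME-hard to decide whether $F_0\subseteq F$ and $I_0\subseteq I$ for some $\langle F,I\rangle\in\mathsf{Sep}$.*

**Theorem 5.8.** *The universal theory of $\mathbf{FL}(\aleph_0)$ with constants for the generators is EXPTIME-complete. So are the universal and quasi-equational theories, without constants, of every free lattice with at least three generators.*

*Proof.* Let $X$ be countably infinite, and consider an existential sentence with set of constants $C\subseteq X$. List all maps $e$ from its subterms onto a poset $P$ such that $e$ is injective on $C$, the equations $e(s\vee t)=e(s)\vee e(t)$ and $e(s\wedge t)=e(s)\wedge e(t)$ are true in $P$, and the quantifier-free part is true when read through $e$. Up to isomorphism, there are exponentially many candidates. Declare these equations and identify $C$ with $e[C]$.

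The sentence holds in $\mathbf{FL}(X)$ exactly when some such $P$ has an embedding into $\mathbf{FL}(X)$ fixing $C$. Equivalently, $P$ with a new minimum and maximum has an embedding into $\mathbf{FL}(X)^+$ fixing $C$. Proposition 5.6 decides this in exponential time.

For hardness, take an instance of Proposition 5.7 and regard each $\lambda(p)$ and $\mu(p)$ as a variable. Form the quasi-equation whose premises say that $\langle\lambda,\mu\rangle$ is a model and whose conclusion is $\bigwedge\lambda[F_0]\le\bigvee\mu[I_0]$. By Proposition 5.5, it fails in $\mathbf{FL}(\aleph_0)^+$ exactly when the instance is positive. By Theorem 2.1(3) and Remark 2.2, this lattice has the same universal theory as every free lattice with at least three generators. ∎

Two questions are left open by these results.

1. Which uncountable lattices embed into free lattices? Uncountable chains satisfy the conditions of Corollary 4.6 but are not embeddable [GJ61], so a further condition is needed.
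2. Is the universal theory of $\mathbf{FL}(n)$ with constants decidable for finite $n\ge3$? Theorem 5.3 covers equations, whereas our treatment of negated equations uses additional generators.

## Appendix

*Proof of Proposition 5.7.* By [CKS81], some EXPTIME-complete language is accepted by an alternating machine in polynomial space. We use the following standard encoding.

There are a finite alphabet $\Gamma$ and maps $\tau_0,\tau_1\colon\Gamma^3\to\Gamma$. Some letters are *state symbols*, each of which is existential, universal, or accepting. From an input we compute in polynomial time a word $c^0\in\Gamma^{\mathbb Z_n}$. The *configurations* are the words reachable from $c^0$ by the maps
$$\delta_d(c)_i=\tau_d(c_{i-1},c_i,c_{i+1})\qquad(d=0,1).$$
Each configuration contains exactly one state symbol. The *winning* configurations are defined inductively: $c$ is winning if its state symbol is accepting, or it is existential and some $\delta_d(c)$ is winning, or it is universal and both $\delta_d(c)$ are winning. We let halting states loop and make the first step idle. Thus the input is accepted exactly when $\delta_0(c^0)$ is winning.

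Let $P$ consist of *markers* $m_{t,d}$ and tuples $\langle t,d,i,\gamma\rangle$, for $t\in\mathbb Z_4$, $d\in\{0,1\}$, $i\in\mathbb Z_n$, and $\gamma\in\Gamma$. We call $t$ the *phase* of the element and put
$$S_{t,d}(c)=\{m_{t,d}\}\cup\{\langle t,d,i,c_i\rangle:i\in\mathbb Z_n\}.$$
For all values of the parameters, we take the following clauses. A clause belongs to $\mathcal J$ if its head has even phase, and to $\mathcal M$ otherwise.

- *Copy clauses.* For $G=\{\langle t-1,e,i-1,\alpha\rangle,\langle t-1,e,i,\beta\rangle,\langle t-1,e,i+1,\gamma\rangle\}$ and $z=\langle t,d,i,\tau_d(\alpha,\beta,\gamma)\rangle$, take $\langle m_{t,d},G\cup\{z\}\rangle$ and $\langle z,G\cup\{m_{t,d}\}\rangle$.
- *Step clauses.* Let $G=\{\langle t+1,e,i,\gamma\rangle\}$. If $\gamma$ is existential, take $\langle m_{t,d},G\cup\{m_{t+2,0},m_{t+2,1}\}\rangle$. If $\gamma$ is universal, take $\langle m_{t,d},G\cup\{m_{t+2,d'}\}\rangle$ for $d'=0,1$.
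- *Exclusion clauses.* For $G=\{m_{t-1,e},m_{t+1,e'}\}$, take $\langle m_{t,d},G\rangle$.

In each case we call $G$ the *guard*. It is nonempty, and its phases have parity opposite to that of the head. The system has polynomial size. We write $[U,V]_t$ for $\langle U,V\rangle$ if $t$ is even, and for $\langle V,U\rangle$ if $t$ is odd.

**Claim A.1.** *Let $c$ be a configuration. If $[U,V]_t\in\mathsf{Sep}_h$, $m_{t,d}\in U$, and $S_{t+1,e}(c)\subseteq V$, then $c$ is winning.*

*Proof of the Claim.* We use induction on $h$, and may assume that the state symbol of $c$ is not accepting. The set $U$ contains no marker of phase $t+2$. Otherwise an exclusion clause with head $m_{t+1,e}$ would have its body inside $U$, so it would be pending in $V$ and have no answer.

Hence the step clauses with head $m_{t,d}$ and guard inside $S_{t+1,e}(c)$ are pending in $U$. Their answers are disjoint from $V$. So there is $U'\ni m_{t+2,d'}$ with $[U',V]_t\in\mathsf{Sep}_{h-1}$, for some $d'$ in the existential case and for each $d'$ in the universal case. It suffices to show that $\delta_{d'}(c)$ is winning for every such $d'$.

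Put $S=S_{t+2,d'}(\delta_{d'}(c))$. Let $h'$ be least such that $[U'',V]_t\in\mathsf{Sep}_{h'}$ for some $U''$ meeting $S$. Then $h'<h$. No copy clause with head in $S$ and guard inside $S_{t+1,e}(c)$ is pending in $U''$, since its answer would meet $S$ and contradict the minimality of $h'$. As $U''$ is disjoint from these guards, it contains the marker of $S$, and therefore all of $S$. The inductive hypothesis applied to $[V,U'']_{t+1}$ shows that $\delta_{d'}(c)$ is winning. ∎

**Claim A.2.** *If $c$ is a configuration and $c'=\delta_e(c)$ is winning, then $[S_{t,d}(c),S_{t+1,e}(c')]_t\in\mathsf{Sep}$ for all $t$ and $d$.*

*Proof of the Claim.* We use induction on the stage at which $c'$ becomes winning. Write the pair as $\langle F,I\rangle$. We must answer each pending clause within $\mathsf{Sep}$.

Suppose first that a clause of $\mathcal J$ has a guard element $k\notin I$. As $k$ has odd phase, no clause of $\mathcal J$ is pending in $\{k\}$. Every clause of $\mathcal M$ has a guard element $k'$ of even phase, and $\langle\{k\},\{k'\}\rangle\in\mathsf{Sep}_1$. Hence $\langle\{k\},I\rangle\in\mathsf{Sep}$, and $\{k\}$ answers the original clause. The dual argument applies to $\mathcal M$. So we need only consider clauses whose head lies in one of the two sets and whose guard is contained in the other.

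If the head lies in $S_{t+1,e}(c')$, the phases force the clause to be a copy clause. It is not pending, because $c'=\delta_e(c)$.

If the head lies in $S_{t,d}(c)$, the clause is a step clause for the state symbol of $c'$. Its body contains a marker $m_{t+2,d'}$ such that $\delta_{d'}(c')$ becomes winning earlier than $c'$. By the inductive hypothesis, $S_{t+2,d'}(\delta_{d'}(c'))$ answers it. ∎

Take $F_0=S_{0,0}(c^0)$ and $I_0=S_{1,0}(\delta_0(c^0))$. By the two claims, the resulting instance is positive exactly when the input is accepted. ∎

## References

[BH74] K. A. Baker and A. W. Hales. From a lattice to its ideal lattice. *Algebra Universalis* 4 (1974), 250–258.

[CM24] L. Carai and T. Moraschini. On the universal theory of the free pseudocomplemented distributive lattice. arXiv preprint, 2024.

[Cha15] B. T. Chan. A variation of Galvin and Jónsson's approach to sublattices of free lattices. arXiv:1510.05285.

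[Cha19] B. T. Chan. Locally finite sublattices of free lattices. arXiv:1909.09794.

[CKS81] A. K. Chandra, D. C. Kozen, and L. J. Stockmeyer. Alternation. *J. ACM* 28 (1981), 114–133.

[Dea64] R. A. Dean. Free lattices generated by partially ordered sets and preserving bounds. *Canad. J. Math.* 16 (1964), 136–148.

[DF26] W. DeMeo and R. Freese. No free lattice contains an infinite ascending chain of copies of FL(3). arXiv:2611.18541.

[FJN95] R. Freese, J. Ježek, and J. B. Nation. *Free Lattices*. Math. Surveys Monogr. 42, Amer. Math. Soc., 1995.

[FN78] R. Freese and J. B. Nation. Projective lattices. *Pacific J. Math.* 75 (1978), 93–106.

[FN16] R. Freese and J. B. Nation. Free and finitely presented lattices. In *Lattice Theory: Special Topics and Applications*, Vol. 2, Birkhäuser, 2016.

[GJ61] F. Galvin and B. Jónsson. Distributive sublattices of a free lattice. *Canad. J. Math.* 13 (1961), 265–272.

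[Jón61] B. Jónsson. Sublattices of a free lattice. *Canad. J. Math.* 13 (1961), 256–264.

[Jón67] B. Jónsson. Algebras whose congruence lattices are distributive. *Math. Scand.* 21 (1967), 110–121.

[JK62] B. Jónsson and J. E. Kiefer. Finite sublattices of a free lattice. *Canad. J. Math.* 14 (1962), 487–497.

[JN77] B. Jónsson and J. B. Nation. A report on sublattices of a free lattice. In *Contributions to Universal Algebra*, Colloq. Math. Soc. János Bolyai 17, 1977, 223–257.

[Kos72] A. Kostinsky. Projective lattices and bounded homomorphisms. *Pacific J. Math.* 40 (1972), 111–119.

[McK72] R. McKenzie. Equational bases and nonmodular lattice varieties. *Trans. Amer. Math. Soc.* 174 (1972), 1–43.

[Nat82] J. B. Nation. Finite sublattices of a free lattice. *Trans. Amer. Math. Soc.* 269 (1982), 311–337.

[NP25a] J. B. Nation and G. Paolini. Elementary properties of free lattices II: Decidability of the universal theory. arXiv:2504.09128.

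[NP25b] J. B. Nation and G. Paolini. Elementary properties of free lattices III: Undecidability of the full theory. arXiv:2511.13149.

[Nel68] O. T. Nelson. Subdirect decompositions of lattices of width two. *Pacific J. Math.* 24 (1968), 519–523.

[Rei95] J. Reinhold. Weak distributive laws and their role in free lattices. *Algebra Universalis* 33 (1995), 209–215.

[Whi41] P. M. Whitman. Free lattices. *Ann. of Math.* 42 (1941), 325–330.

[Whi42] P. M. Whitman. Free lattices II. *Ann. of Math.* 43 (1942), 104–115.
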